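\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\bF}{\overline{\mathbb{F}}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\w}{\omega}
\newcommand{\e}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\uk}{\underline{k}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\Sym}{{\rm Sym}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title{Theta cycles and minimal weights of mod $p$ Siegel modular forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

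\begin{abstract}
We classify the theta cycles of scalar valued mod $p$ Siegel modular forms of every degree $g\ge 2$ and every weight. Each cycle is the maximum of at most three explicit functions, and each such maximum occurs after translation. We then study the minimal scalar weight of a system of Hecke eigenvalues. For an eigenform whose weight $(k_1,\ldots,k_g)$ lies in an explicit range, this weight is one of two explicit numbers. For ordinary forms it equals $p(k_1-k_g)/2+(k_1+k_g)/2$. In particular, reduction to scalar weight requires weights of order $p^2$, even after twisting.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
For an elliptic modular form $f$ mod $p$, the filtrations of $\theta f,\theta^2f,\ldots$ form a periodic sequence, the theta cycle of $f$. Tate and Jochnowitz \cite{Jo} found its possible shapes: it rises in steps of $p+1$ and falls once or twice in a period. This classification is the combinatorial basis of Edixhoven's determination of the minimal weight of a modular Galois representation \cite{E}.

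Yamauchi \cite{Y1} began the corresponding program for $GSp_4$. He constructed theta operators and proved that every eigensystem has a twist of weight $(k,k)$ or $(k+1,k)$ with $k\le p^4+p^2+2p+1$. He also studied theta cycles under a non-vanishing hypothesis on the superspecial locus, and asked how they are related to Serre weights. In this paper we find all theta cycles in scalar weight, for every degree. We also determine the minimal scalar weight of a class of eigensystems.

Let $p$ be odd and $g\ge 2$. Let $\Theta$ be the operator on scalar valued mod $p$ Siegel modular forms of degree $g$ which multiplies the $T$-th Fourier coefficient by $\det T$, and let $w(F)$ be the filtration of $F$. Write $[x]_n$ for the least non-negative residue of $x$ modulo $n$. A \emph{ramp of class $k$} is a function on $\Z$ of the form
$$i\longmapsto c-(p+1)[a-i]_{p-1},\qquad 2c\equiv g-1 \ ({\rm mod}\ p),\quad c\equiv k+2a\ ({\rm mod}\ p-1),$$
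and a \emph{plateau of class $k$} is a function of the form
$$i\longmapsto d-2[b-i]_{(p-1)/2},\qquad d\equiv k+2b\ ({\rm mod}\ p-1).$$
Here $a,b,c,d$ are integers.

\begin{thm}\label{main1}
Let $F$ be a mod $p$ Siegel modular form of degree $g$, scalar weight $k$ and level prime to $p$, with $\Theta F\neq 0$. Then the function $i\mapsto w(\Theta^iF)$, $i\ge 1$, is the maximum of at most two ramps and at most one plateau, all of class $k$.
\end{thm}

There is no further restriction on the shape of a cycle.

\begin{thm}\label{main2}
Let $C$ be the maximum of a non-empty collection of at most two ramps and at most one plateau, all of the same class. Let $N\ge 3$ be prime to $p$. For every sufficiently large $n$ there is a mod $p$ cusp form $F$ of degree $g$ and level $N$ such that $w(\Theta^iF)=C(i)+pn$ for all $i\ge 1$.
\end{thm}

The plateau has no counterpart for elliptic modular forms. Because of it, a cycle can have any number of falls between $1$ and $p-1$ (Corollary \ref{falls}).

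We turn to minimal weights. Let $G$ be a holomorphic cuspidal eigenform in characteristic zero, of degree $g$ and level prime to $p$, and fix a prime of $\overline{\Q}$ above $p$. Consider the non-zero mod $p$ cusp forms of scalar weight and level prime to $p$ which have the same eigenvalues as $G$ for the Hecke algebras of $Sp_{2g}(\Q_\ell)$, for almost all $\ell$. Let $k(G)$ be the least weight of such a form. These eigenvalues do not change under twisting, so $k(G)$ is a minimum over all twists.

\begin{thm}\label{main3}
Suppose that the weight $k_1\ge\cdots\ge k_g$ of $G$ consists of integers of the same parity, that $k_g<k_1\le 2k_g-g-2$, and that $p>(g+1)k_1$. Put $n=(k_1-k_g)/2$ and $l=(k_1+k_g)/2$. Then
$$k(G)=pn+l\qquad\text{or}\qquad k(G)=pn+g+1-l.$$
The first equality holds if the reduction of the standard Galois representation of $G$ is a successive extension of characters on $G_{\Q_p}$.
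\end{thm}

Taking $k_1$ near $p/(g+1)$ and $k_g$ near $k_1/2$ gives $k(G)\sim p^2/(4g+4)$. Thus Edixhoven's bound $p+1$ has no linear analogue in scalar weight when $g\ge 2$. In particular the exponent $4$ in \cite[Theorem 1.2]{Y1} cannot be lowered below $2$. For $g=2$ the weight $pn+l$ is reached by applying Yamauchi's operator $\theta_1$ exactly $n$ times, so that procedure is optimal for ordinary forms in the above range.

In small weight, the first ramp of a theta cycle consists of minimal weights.

\begin{thm}\label{main4}
Let $F$ be a mod $p$ cuspidal eigenform of degree $2$, scalar weight $k\ge 4$ and level prime to $p$. Let $1\le i\le (p+1)/2-k$. Then $w(\Theta^iF)=k+i(p+1)$. No non-zero cusp form of smaller scalar weight and level prime to $p$ has the same eigenvalues as $\Theta^iF$ for the Hecke algebras of $GSp_4(\Q_\ell)$, for almost all $\ell$.
\end{thm}

These results fall short of the full weight conjecture for $GSp_4$. We do not classify cycles of vector valued forms, and the forms in Theorem \ref{main2} need not be eigenforms. We also do not decide between the two values in Theorem \ref{main3} in the remaining cases.

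The first two theorems are proved at the generic points of the non-ordinary locus. There the theta operators along the multiplicative part of the $p$-divisible group are regular, and we diagonalize them. Their joint eigenvalues are symmetric matrices $m$ of size $g-1$. The invertible $m$ produce the ramps and the singular $m$ produce the plateau. For the last two theorems we construct forms by theta operators, prove non-vanishing at a superspecial point, and obtain lower bounds from Wach modules.

The operator $\Theta$ is due to B\"ocherer and Nagaoka \cite{BN}. Geometric constructions, following Katz \cite{K1}, are in \cite{Y1} and \cite{EFGMM}. The closest earlier work on its cycles is that of Raum and Richter \cite{RR}, which extends \cite{CCR}; see also \cite{DR}. They use the heat operator on Jacobi forms to study $U(p)$ congruences when $p$ is large compared with the weight. Our Proposition \ref{residue}(1) is a local form of their rule for the heat operator. In \cite[Section 6]{Y1} filtrations of forms with the same eigenvalues are identified. We make no such identification, so our cycles differ from those listed there. Other kinds of cycles are studied in \cite{dSG}, \cite{Y2} and \cite{O1}. We take from \cite{Y1} the idea of testing non-vanishing at superspecial points. The relation between mod $p$ theta operators and Verma modules is developed by Ortiz \cite{O2}. The congruence in the appendix is of the kind found by Gee and Kisin (see \cite{GL}), and Bhatt, Gee and Kisin \cite{BGK} prove stronger results.

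The paper is arranged as follows. Section 2 sets up the operators and Section 3 computes their poles. Theorems \ref{main1} and \ref{main2} are proved in Section 4, and Theorems \ref{main3} and \ref{main4} in Section 5. The appendix contains the lemma on crystalline representations.

\section{Siegel modular forms and theta operators}
\subsection{Geometric modular forms}
We refer to \cite{FC}. Let $S$ be the Siegel modular variety over $\bF_p$ of degree $g$ and principal level $N\ge 3$ prime to $p$. Let $\HH$ be the first de Rham cohomology of the universal abelian scheme, with its alternating pairing $\la\ ,\ \ra$ and Gauss-Manin connection $\nabla$. Let $\E\subset\HH$ be the Hodge bundle and $\w=\det\E$. A weight $\uk=(k_1,\ldots,k_g)$ gives a dual Weyl module $(\rho,V_{\uk})$ of $GL_g$ and a bundle $\E_{\uk}$. We identify $\Sym^2\E$ with $\Omega^1_S$ by the Kodaira-Spencer isomorphism $xy\mapsto\la x,\nabla y\ra$.

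The semilinear Frobenius $\vp$ of $\HH$ kills $\E$ and takes horizontal values. Its image spans a horizontal Lagrangian subbundle $\U$. The determinant of $\U\to\HH/\E$ is the Hasse invariant $H$, of weight $p-1$. Let $D$ be its zero locus and $S^{\rm ord}=S\setminus D$. The $p$-rank is $g-1$ at every generic point of $D$ \cite{Ko}.

For a section $F$ of $\w^k$ on $S^{\rm ord}$ and a generic point $\eta$ of $D$, put
$$w_\eta(F)=k-(p-1){\rm ord}_\eta(F),\qquad w(F)=\max_\eta w_\eta(F),$$
with $w_\eta(0)=-\infty$. The form $H$ has simple zeros (see Lemma \ref{frame}), so $w$ is the usual filtration. We identify $F$ with $HF$ when convenient.

\subsection{Theta operators}
On $S^{\rm ord}$ we have $\E=\HH/\U$, so $\nabla$ induces a connection $\delta$ on $\E$. It extends to $\E_{\uk}$ and to $\Omega^1_S$, and hence can be iterated.

For a frame $\w_1,\ldots,\w_g$ of $\E$, write $\kappa_{ij}=\w_i\w_j\in\Omega^1_S$. Let $D_{ij}=\w_i^*\w_j^*$ be the vector fields with
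$$\kappa_{ii}(D_{ii})=1,\qquad \kappa_{ij}(D_{ij})=\tfrac12\quad(i\ne j),$$
and $\kappa_{ab}(D_{ij})=0$ if $\{a,b\}\neq\{i,j\}$.

\'Etale locally on $S^{\rm ord}$, the bundle $\U=\E^\vee$ has a basis fixed by $\vp$. We call the dual basis $e_1,\ldots,e_g$ of $\E$ an \emph{Igusa frame}. It is horizontal for $\delta$, it is unique up to $GL_g(\F_p)$, and $H=(e_1\wedge\cdots\wedge e_g)^{p-1}$. Put $\partial_{ij}=e_i^*e_j^*$. By \cite{K2}, the forms $e_ie_j$ are, up to sign, the logarithmic differentials of the Serre-Tate coordinates. Hence
\begin{equation}\label{toral}
[\partial_{ij},\partial_{ab}]=0,\qquad \partial_{ij}^p=\partial_{ij}.
\end{equation}
In an Igusa frame, the components of $\delta^rf$ are the $r$-fold derivatives of $f$ by the $\partial_{ij}$. In particular $\delta^rf$ is a symmetric tensor.

Let $W$ be the standard representation of $GL_g$. An invariant element
$$\Phi\in\Sym^r(\Sym^2W^\vee)\otimes V_{\uk}^\vee\otimes{\det}^{k'}$$
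defines an operator $\theta_\Phi f=(\delta^rf,\Phi)$ from $\E_{\uk}$ to $\w^{k'}$ on $S^{\rm ord}$. Up to a non-zero constant, it replaces the Fourier coefficient $a(T)$ by $(a(T),\Phi(T))$ at every cusp, so it preserves cuspidality. It commutes with multiplication by $H$ and by $p$-th powers. It also commutes with the Hecke operators of $Sp_{2g}(\Q_\ell)$ for $\ell\nmid pN$, since its construction is compatible with prime-to-$p$ quasi-isogenies preserving the polarization.

The determinant gives $\Theta:\w^k\to\w^{k+2}$. In any frame,
\begin{equation}\label{Theta}
\Theta f=(\delta^gf,\det(D_{ij}))\otimes(\w_1\wedge\cdots\wedge\w_g)^2.
\end{equation}
In an Igusa frame $\Theta=\det(\partial_{ij})$, so $\Theta^p=\Theta$ by (\ref{toral}).

\section{Local behavior along the non-ordinary locus}
Fix a generic point $\eta$ of $D$, and write $w=w_\eta$ in this section. Let $R$ and $R'$ be the henselization and the strict henselization of $\OO_{S,\eta}$, with fraction fields $K$ and $K'$.

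\subsection{An adapted frame}
\begin{lem}\label{frame}
There are a frame $\w_1,\ldots,\w_g$ of $\E$ over $R'$, a local equation $h$ of $H$, and a connection $\nabla^0$ on $\E$ without poles, with the following properties.
\begin{enumerate}
\item $\w_2^*,\ldots,\w_g^*$ are part of the dual of an Igusa frame over $K^{\rm sep}$.
\item $\delta\w_i=\nabla^0\w_i-h^{-1}\kappa_{i1}\otimes\w_1$, and $\nabla^0\w_1\in\Omega^1\otimes\w_1$.
\item $dh\equiv-\kappa_{11}\pmod h$. In particular $h$ is a uniformizer, and $D_{ij}h\in hR'$ unless $i=j=1$.
\end{enumerate}
\end{lem}
\begin{proof}
Over the residue field of $R'$, the solutions of $\vp(u)=u$ form an $\F_p$-space of dimension $g-1$. The equation is \'etale, so a basis lifts to solutions $u_2,\ldots,u_g$ over $R'$. These are horizontal and lie in $\U$. They are part of a basis of $\HH/\E$, because $\vp$ kills $\E$. Complete them to a symplectic basis $\w_i,u_i$, with $\w_i\in\E$ and $\la\w_i,u_i\ra=1$. Then $\w_j^*=\la\ \cdot\ ,u_j\ra$, which gives (1).

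The Lagrangian $\U$ is spanned by $u_2,\ldots,u_g$ and a unimodular vector $u=b\w_1+hu_1$. Here $h$ is a local equation of $H$. So $b$ is a unit, and we may take $b=1$. Define $\nabla^0$ by
$$\nabla\w_i=\nabla^0\w_i+\sum_j\kappa_{ij}\otimes u_j.$$
Modulo $\U$ we have $u_1=-h^{-1}\w_1$ and $u_j=0$ for $j\ge2$. Also $\la\nabla\w_1,u_j\ra=0$ for $j\ge 2$. This proves (2).

Finally, $\U$ is horizontal and isotropic, so $0=\la u,\nabla u\ra\equiv\kappa_{11}+dh\pmod h$. If $h$ lay in the square of the maximal ideal, then $dh$ would vanish at the closed point, whereas $\kappa_{11}$ does not.
\end{proof}

We fix an Igusa frame with $e_j^*=\w_j^*$ for $j\ge 2$. Then $e_1$ is proportional to $\w_1$, and $\partial_{ij}=D_{ij}$ for $i,j\ge 2$.

\subsection{Scalar valued case}
Let $P_{ij}$ be the covariant derivative $\delta_{D_{ij}}$ on $\w^k\otimes K'$. The polar part of $\delta$ on $\w^k$ is $-kh^{-1}\kappa_{11}$. By Lemma \ref{frame}(3), it follows that $w(P_{ij}f)\le w(f)$ unless $i=j=1$.

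For $i,j\ge2$ the $P_{ij}$ commute with each other and with $\Theta$, and $P_{ij}^p=P_{ij}$. So each $f$ has a unique decomposition
$$f=\sum_mf_m,\qquad P_{ij}f_m=m_{ij}f_m\quad(i,j\ge2),$$
indexed by the symmetric matrices $m=(m_{ij})_{2\le i,j\le g}$ over $\F_p$. The projectors are polynomials in these $P_{ij}$. Therefore
\begin{equation}\label{orth}
w(f)=\max_mw(f_m),\qquad (\Theta f)_m=\Theta f_m.
\end{equation}

\begin{prop}\label{residue}
Suppose that $f=f_m\ne0$.
\begin{enumerate}
\item If $(2w(f)-g+1)\det m\neq0$ in $\F_p$, then $w(\Theta f)=w(f)+p+1$. Otherwise $w(\Theta f)\le w(f)+2$.
\item If $\det m=0$, then $\Theta^{(p+1)/2}f=\pm\Theta f$.
\end{enumerate}
\end{prop}
\begin{proof}
After multiplying by a power of $H$, we may assume that $f$ generates $\w^k$ over $R'$, where $k=w(f)$. Let $m^\#$ be the adjugate of $m$. The fields $D_{ij}$ with $i,j\ge2$ are horizontal. So expanding (\ref{Theta}) along the first row and column gives
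$$\Theta f=\det(m)P_{11}f-\sum_{i,j\ge2}m^\#_{ij}\,(\delta^2f,D_{1i}D_{1j}),$$
where we omit the factor $(\w_1\wedge\cdots\wedge\w_g)^2$. We have
$$(\delta^2f,D_{1i}D_{1j})=P_{1i}P_{1j}f-\delta_{D'}f,\qquad D'=(\delta_{D_{1i}}\w_1^*)\,\w_j^*.$$
By Lemma \ref{frame}(2), the polar part of $\delta_{D_{1i}}\w_1^*$ is $\w_i^*/2h$. Hence $D'-D_{ij}/2h$ is an $R'$-linear combination of $D_{1j},\ldots,D_{gj}$. Modulo regular sections we obtain
$$P_{11}f\equiv-\frac kh f,\qquad(\delta^2f,D_{1i}D_{1j})\equiv-\frac{m_{ij}}{2h}f.$$
Since $\sum m^\#_{ij}m_{ij}=(g-1)\det m$, this yields
$$\Theta f\equiv-\Big(k-\frac{g-1}2\Big)\frac{\det m}{h}\,f,$$
which proves (1).

If $\det m=0$, then $m^\#$ is symmetric of rank at most one. So $m^\#_{ij}=cv_iv_j$ with $c,v_i\in\F_p$. In the Igusa frame, $\Theta$ acts on the $m$-eigenspace as $-c\partial^2$, where $\partial=\sum_{j\ge2}v_j\partial_{1j}$. Now (2) follows from $\partial^p=\partial$.
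\end{proof}

\subsection{Vector valued case}
\begin{prop}\label{pole}
Let $G$ be a section of $\E_{\uk}$ on $S$, and suppose that $\theta_\Phi$ takes values in $\w^{k'}$. Then $\theta_\Phi G$ has a pole of order at most $(k'-k_g)/2$ along $D$.
\end{prop}
\begin{proof}
Grade $\E_{\uk}\otimes(\Sym^2\E)^{\otimes r}$ by the cocharacter which scales $\w_1$. Let $\Lambda_r$ consist of the sections over $K'$ whose part of degree $b$ has a pole of order at most $(b-k_g)/2$, for every $b$. All degrees in $\E_{\uk}$ are at least $k_g$, so $G\in\Lambda_0$.

We claim that $\delta\Lambda_r\subset\Lambda_{r+1}$. By Lemma \ref{frame} there are three kinds of terms.
\begin{itemize}
\item Differentiating a coefficient can raise its pole order only in the direction $D_{11}$, and then by one. This term carries the factor $\kappa_{11}$, of degree $2$.
\item The connection $\nabla^0$ is regular and does not lower the degree.
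\item The term $h^{-1}\kappa_{i1}\otimes\w_1\partial/\partial\w_i$ raises the pole order by one and the degree by $2$, for every $i$.
\end{itemize}
This proves the claim, so $\delta^rG\in\Lambda_r$. Contraction with $\Phi$ involves only the part of degree $k'$.
\end{proof}

\section{$\Theta$-cycles}
Let $\e$ be the projector onto the sum of the eigenspaces with $\det m\ne0$, that is,
$$\e=\big(\det(P_{ij})_{i,j\ge2}\big)^{p-1}.$$
It is unchanged when $u_2,\ldots,u_g$ are transformed by $GL_{g-1}(\F_p)$. So it commutes with ${\rm Gal}(K'/K)$ and acts on $\w^k\otimes K$.

\subsection{The classification}
\begin{proof}[Proof of Theorem \ref{main1}]
For $i\ge1$ put
$$x_i=\max_\eta w_\eta(\e\Theta^iF),\qquad z_i=\max_\eta w_\eta((1-\e)\Theta^iF).$$
By (\ref{orth}), $w(\Theta^iF)=\max(x_i,z_i)$. Both sequences have period $p-1$, and we extend them to $\Z$. Each is either identically $-\infty$, or everywhere finite and congruent to $k+2i$ modulo $p-1$.

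Suppose that $z$ is finite. By Proposition \ref{residue}, it has period $(p-1)/2$, and $z_{i+1}-z_i=2-(p-1)s_i$ with integers $s_i\ge0$. Summing over a period gives $\sum s_i=1$. Hence $z$ is a plateau.

Suppose that $x$ is finite, and call $i$ \emph{critical} if $2x_i\equiv g-1\pmod p$. If $i$ is not critical, then $x_{i+1}=x_i+p+1$ by Proposition \ref{residue}(1). If $i$ is critical, then $x_{i+1}\le x_i+2$. Indeed, a component of filtration $x_i$ gains at most $2$, and any other component has filtration at most $x_i-(p-1)$ and gains at most $p+1$. Thus
$$x_{i+1}-x_i=p+1-(p-1)s_i,$$
where $s_i\ge 1$ for critical $i$ and $s_i=0$ otherwise. The sum of the $s_i$ over a period is $p+1$, so critical indices exist.

Let $a<a'$ be consecutive critical indices. Then
$$0\equiv x_{a'}-x_a\equiv a'-a+s_a\pmod p,$$
so $s_a\ge p-(a'-a)$. If a period contains $r$ critical indices, summation gives $p+1\ge rp-(p-1)$. Hence $r\le2$.

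For critical $a$, the function $x_a-(p+1)[a-i]_{p-1}$ is a ramp. It is at most $x_i$ for every $i$, because no step of $x$ exceeds $p+1$. It equals $x_i$ when $a$ is the first critical index with $a\ge i$. So $x$ is the maximum of these $r$ ramps.
\end{proof}

\subsection{Existence of forms with a given cycle}
We first work at one point $\eta$.

\begin{lem}\label{constant}
There is a uniformizer $t$ of $R$ such that $\partial_{ij}t=0$ unless $i=j=1$.
\end{lem}
\begin{proof}
Put $d=\dim S$. The line spanned by $\kappa_{11}$ is defined over $R$. Let $\mathcal F\subset{\rm Der}(K)$ be its annihilator. Over $K^{\rm sep}$ it is spanned by the $\partial_{ij}$ other than $\partial_{11}$. By (\ref{toral}) it is a restricted Lie subalgebra of rank $d-1$. Jacobson's Galois correspondence gives $[K:K^{\mathcal F}]=p^{d-1}$.

By Lemma \ref{frame}(3), the derivations in $\mathcal F\cap{\rm Der}(R)$ preserve the maximal ideal and induce all derivations of the residue field. So the residue field of $K^{\mathcal F}$ consists of $p$-th powers. The residue degree of $K/K^{\mathcal F}$ is therefore at least $p^{d-1}$, and the ramification index is one.
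\end{proof}

\begin{lem}\label{local}
Every $C$ as in Theorem \ref{main2} is the function $i\mapsto w_\eta(\Theta^if)$, $i\ge 1$, for some $f\in\w^k\otimes K$, where $k$ is the class of $C$.
\end{lem}
\begin{proof}
The monomials in the $\partial_{ij}$, $i\le j$, with exponents less than $p$ are linearly independent operators on $K^{\rm sep}$. So a polynomial which does not vanish identically on the symmetric matrices over $\F_p$ gives a non-zero operator. Such an operator is linear over the $p$-th powers, and $K$ spans $K^{\rm sep}$ over them. It is therefore non-zero on $K$. This applies to $\e$. It also applies to $(1-\e)\Theta$, as one sees from the matrix $\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)\oplus I_{g-2}$.

We use two operations on cycles. Replacing $f$ by $\Theta f$ shifts the index. Multiplying $f$ by the $p$-th power of a generator of $\w^n$ adds $pn$ to the cycle, for any $n\in\Z$.

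Take $0\ne f\in\e K$. Multiplication by $t$ commutes with $\e$ and lowers $w_\eta$ by $p-1$, so we may arrange $2w_\eta(f)\equiv g+1\pmod p$. Proposition \ref{residue} and (\ref{orth}) then give $w_\eta(\Theta^if)=w_\eta(f)+i(p+1)$ for $0\le i\le p-1$. So the cycle of $f$ is a ramp. The two operations produce every ramp from it, within the image of $\e$.

Next take $f\in(1-\e)K$ with $\Theta f\ne0$. Its cycle is a plateau, by the proof of Theorem \ref{main1}. On the kernel of $\e$ the operator $\Theta$ does not involve $\partial_{11}$, so it commutes with $t$. Multiplication by powers of $t$ and the two operations produce every plateau.

Finally, add elements which realize the pieces of $C$. By (\ref{orth}) there is no cancellation between the plateau and the ramps. Two ramps with different $a$ modulo $p-1$ have incongruent values modulo $p$ at every $i$, so they do not cancel either. If they have the same $a$, we discard the lower one.
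\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
Take $f$ as in Lemma \ref{local}. By weak approximation, choose a rational section $f_0$ of $\w^k$ on $S$ which is close to $f$ at $\eta$ and close to $0$ at the other generic points of $D$. The operator $\Theta$ raises each local filtration by at most $p+1$, and only $1\le i\le p-1$ matter. So for a close enough approximation,
$$\max_{\eta'}w_{\eta'}(\Theta^if_0)=C(i)\qquad(i\ge1).$$

The bundle $\w$ is ample on the minimal compactification. So there is a modular form $G_1$, non-zero at all generic points of $D$, such that $G_1^pf_0$ is regular on $S^{\rm ord}$. For the same reason, in every large weight there is a cusp form $G_2$ which is non-zero at these points. Let $n$ be the weight of $G_1G_2$. After multiplication by a power of $H$, the section $F=(G_1G_2)^pf_0$ is a cusp form. Its cycle is $C+pn$.
\end{proof}

Call $i$ a \emph{fall} if $w(\Theta^{i+1}F)<w(\Theta^iF)+p+1$.

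\begin{cor}\label{falls}
For $g\ge2$ and $1\le r\le p-1$ there is a cusp form whose cycle has exactly $r$ falls in a period. There are also cusp forms whose whole cycle lies in an interval of length $p-3$.
\end{cor}
\begin{proof}
A single plateau gives the second assertion. For the first, take one ramp $A$ and one plateau $B$. The difference $A-B$ increases strictly from the bottom of $A$ to its top, and its values are multiples of $p-1$. By translating $B$ by a multiple of $p-1$, we can make $A<B$ hold at exactly the first $r-1$ indices. The falls of $\max(A,B)$ are these indices and the top of $A$.
\end{proof}

\section{Minimal weights}
\subsection{A non-vanishing theorem}
\begin{lem}\label{ssp}
A non-zero mod $p$ cusp form $G$ of weight $\uk$ with $k_1<p-1$ is non-zero at some superspecial point.
\end{lem}
\begin{proof}
Let $E$ be an ordinary elliptic curve over $\bF_p$. By Chai's theorem \cite{Ch}, the prime-to-$p$ Hecke orbit of $E^g$ is dense. So $G$ is non-zero at a point $A$ which admits a prime-to-$p$ isogeny $E^g\to A$ respecting the polarizations up to a scalar. Letting the factors vary gives a map $Y^g\to S$ through $A$, where $Y$ is a modular curve of level prime to $p$.

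The pullback of $\E_{\uk}$ is a sum of line bundles $\w^{b_1}\boxtimes\cdots\boxtimes\w^{b_g}$ with all $b_i\le k_1$. The components of the pullback of $G$ are regular at the cusps, because $G$ extends to a toroidal compactification. An elliptic modular form of weight less than $p-1$ which vanishes at all supersingular points is zero. By the K\"unneth formula, the pullback of $G$ is non-zero at some $g$-tuple of supersingular points.
\end{proof}

Let $Z$ be a symmetric matrix of variables. Let $\partial_Z$ be the symmetric matrix of partial derivatives, with a factor $\frac12$ off the diagonal.

\begin{lem}\label{leading}
Let $G$ be a form of weight $\uk$, let $x$ be a superspecial point, and put $v=G(x)$. If $(\rho(Z)^{-1}v,\Phi(\partial_Z))$ is not the zero function, then $\theta_\Phi G\neq0$.
\end{lem}
\begin{proof}
Choose a symplectic frame $\w_i,u_i$ near $x$ with $\w_i\in\E$. Since $\U=\E$ at $x$, the bundle $\U$ is spanned by the vectors $\w_i+\sum_jX_{ij}u_j$, where $X$ is symmetric and $X(x)=0$. As in Lemma \ref{frame}, horizontality gives $dX\equiv-\kappa$ at $x$. So the $X_{ij}$, $i\le j$, are local coordinates. For the column $\vec\w$ of the $\w_i$, the polar part of $\delta\vec\w$ is $-\kappa X^{-1}\vec\w$.

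Filter the function field by the order at $x$. Then $\delta$ lowers the order by at most one. On leading terms it is given by
$$\kappa=-dX,\qquad\delta\vec\w=dX\,X^{-1}\vec\w.$$
For this connection the frame $\vec e=X^{-1}\vec\w$ is horizontal, and $e_ie_j=dZ_{ij}$ with $Z=X^{-1}$. In this frame the constant section $v$ becomes $\rho(Z)^{-1}v$. So the function in the statement is the term of order $-r$ of $\theta_\Phi G$, written in the frame $\vec e$.
\end{proof}

Now let $\uk$, $n$ and $l$ be as in Theorem \ref{main3}, and put $2r=\sum_i(k_1-k_i)$. Polynomial representations of degree less than $p$ decompose as in characteristic zero. So $V_{\uk}$ is irreducible, and $\Sym^r(\Sym^2W)$ is the sum of the Schur modules of the partitions of $2r$ with even parts. One of these is $V_{\uk}^\vee\otimes\det^{k_1}$. We obtain a non-zero invariant $\Phi$ with $k'=k_1$, which we fix.

\begin{prop}\label{scalar}
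If $G$ is a non-zero mod $p$ cusp form of weight $\uk$, then $H^n\theta_\Phi G$ is a non-zero cusp form of scalar weight $pn+l$.
\end{prop}
\begin{proof}
The form is holomorphic by Proposition \ref{pole}, and its weight is $k_1+n(p-1)=pn+l$. Put $\phi_v(Z)=\rho(Z)^{-1}v$. By Lemmas \ref{ssp} and \ref{leading}, it suffices to show that $\Phi(\partial_Z)$ does not kill $\phi_v$ for $v\ne0$. Suppose it does. By equivariance and irreducibility, it then kills every $\phi_v$.

The Lie algebra $\g=\mathfrak{sp}_{2g}$ acts on rational $V_{\uk}$-valued functions of $Z$, by differentiating the usual action of weight $\uk$. Write $\g=\n\oplus\mathfrak{gl}_g\oplus\n^-$, where $\n$ acts by the partial derivatives. The $\phi_v$ are the transforms of the constant functions under $Z\mapsto-Z^{-1}$. So they are killed by $\n^-$ and their span is stable under $\mathfrak{gl}_g$. Hence their derivatives span a $\g$-module. Its translate $L$ under $Z\mapsto Z+I_g$ is again a $\g$-module. The functions in $L$ are regular at $0$, their values at $0$ fill $V_{\uk}$, and $\Phi(\partial_Z)$ kills them.

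Evaluation at $0$ gives an invariant pairing between $L$ and the generalized Verma module
$$M=U(\g)\otimes_{U(\mathfrak{gl}_g\oplus\n^-)}V_{\uk}^\vee=\Sym(\n)\otimes V_{\uk}^\vee.$$
The annihilator of $L$ in $M$ is a submodule. It contains $\Phi$ and meets $V_{\uk}^\vee$ trivially. So the lowest non-zero graded piece of $U(\n^-)\Phi$ has degree $s\ge1$. This piece is stable under $GL_g$ and killed by $\n^-$.

Choose in it a highest weight vector for $GL_g$, of weight $(-\mu_g,\ldots,-\mu_1)$ with $\mu_1\ge\cdots\ge\mu_g$. The weights of $M$ have all entries at most $-k_g$. The vector $\Phi$ has weight $(-k_1,\ldots,-k_1)$, and $\n^-$ does not decrease any entry. Hence
$$k_g\le\mu_i\le k_1,\qquad\sum_i\mu_i=\sum_ik_i+2s.$$
Our vector is a highest weight vector for $\g$ inside $M$. By the Harish-Chandra theorem in odd characteristic \cite[Section 9]{Ja}, the sequence $(\mu_i-i)_i$ is a signed permutation of $(k_i-i)_i$ modulo $p$. Both sequences are strictly decreasing and lie in the interval $(0,p/2)$. They are therefore equal, which contradicts $s\ge1$.
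\end{proof}

\subsection{Lower bounds}
We use the following known results. The cyclotomic character $\chi$ has Hodge-Tate weight $1$, and all levels are prime to $p$.
\begin{enumerate}
\item[(a)] If $p\ge g(g+1)/2$, every mod $p$ cusp form of scalar weight $k\ge g+2$ lifts to characteristic zero in the same weight (\cite{LS}; see also \cite{GM}). By the Deligne-Serre lemma, so does every system of Hecke eigenvalues.
\item[(b)] A cuspidal eigenform in characteristic zero with $k_g\ge g+1$ has a standard Galois representation of dimension $2g+1$, which matches its Hecke eigenvalues for $Sp_{2g}$. It is crystalline at $p$ with Hodge-Tate weights $0$ and $\pm(k_i-i)$. This rests on Arthur's classification \cite{A}; see \cite[Section 2]{KS}.
\item[(c)] A cuspidal eigenform in characteristic zero of degree $2$ and scalar weight $k\ge4$ has a four-dimensional Galois representation. It is crystalline at $p$ with Hodge-Tate weights $0,k-2,k-1,2k-3$, and its similitude character is $\chi^{2k-3}$ on inertia at $p$ (\cite{W}, \cite{U}). Modulo $p$, the operator $\Theta$ twists it by $\chi^2$ \cite[Theorem 1.3]{Y1}.
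\end{enumerate}

\begin{proof}[Proof of Theorem \ref{main3}]
Proposition \ref{scalar}, applied to a non-zero reduction of $G$, gives $k(G)\le pn+l$.

Suppose that the eigenvalues occur in a scalar weight $k$ with $g+2\le k\le pn+l$. Put $a_i=k_i-i$. By (a) and (b) we may apply Lemma \ref{wach} to the standard representations of $G$ and of a lift of weight $k$. We obtain integers with
$$s'_{ij}=s_{ij}+pu_{ij}-u_{i,j+1},\qquad|s_{ij}|\le a_1,\qquad|s'_{ij}|\le k-1.$$
Since $2a_1<p-1$, for each $j$ the $s_{ij}$ are exactly $0,\pm a_1,\ldots,\pm a_g$ in some order. Put $u=\max|u_{ij}|$. Then
$$(p-1)u\le k-1+a_1\le(p-1)n+2a_1,$$
so $u\le n$.

Fix $j$. The residues modulo $p$ of the $s'_{ij}$ are represented by the integers $s_{ij}-u_{i,j+1}$. Of these, $g$ lie in $I=[a_g-n,a_1+n]$, another $g$ lie in $-I$, and one lies in $[-n,n]$. Our hypotheses give $a_g-n\ge n+2$ and $2(a_1+n)\le p-2$. So these three intervals are disjoint and non-adjacent modulo $p$.

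On the other hand, the residues are $0$ and $\pm(k-1),\ldots,\pm(k-g)$. Since $g\ge2$, one of the two runs of $g$ consecutive residues is formed by the $g$ integers in $I$. Those integers differ from each other by at most $g-1$. The one coming from $a_1$ is at least $a_1-n=l-1$, and the one coming from $a_g$ is at most $a_g+n=l-g$. So both bounds are attained. It follows that
\begin{equation}\label{extreme}
u_{i,j+1}=n\quad\text{whenever}\quad s_{ij}=a_1,
\end{equation}
and that the run is $l-g,\ldots,l-1$. Hence $k\equiv l$ or $k\equiv g+1-l\pmod p$.

An index with $u_{ij}=n$ gives $k-1\ge pn-a_1-n$. Since $2k_1<p$, this implies $k>p(n-1)+l$. So $k$ is one of the two stated values. If the residual representation is a successive extension of characters, we may take $f=1$ in Lemma \ref{wach}. Then (\ref{extreme}) gives $k-1\ge a_1+(p-1)n$, that is, $k\ge pn+l$.

It remains to exclude $k\le g+1$. There are no cusp forms of weight $k\le0$. If $1\le k\le g+1$, multiplication by $H$ gives a weight between $p$ and $p+g$. This weight lies in the range treated above and equals neither of the two values, which is a contradiction.
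\end{proof}

\begin{proof}[Proof of Theorem \ref{main4}]
In degree $2$ we have
$$\det(\partial_Z)\det(Z)^{-k}=k(k-\tfrac12)\det(Z)^{-k-1}.$$
Since $2k<p$, Lemmas \ref{ssp} and \ref{leading} give $\Theta F\neq0$. As $\Theta^p=\Theta$, also $\Theta^iF\ne0$. Its filtration is at most $k+i(p+1)$ by Proposition \ref{residue}. So it suffices to show that every scalar weight $k'$ in which its eigenvalues occur satisfies $k'\ge k+i(p+1)$. We may assume $k'\ge4$, since for $1\le k'\le3$ multiplication by $H$ would give a counterexample of weight between $p$ and $p+2$.

Apply Lemma \ref{wach} to the twist by $\chi^{2i}$ of the representation of a lift of $F$, and to the representation of a lift of weight $k'$. Write the first index as $a$. Then
$$s'_{aj}=s_{aj}+pu_{aj}-u_{a,j+1},\qquad 2i\le s_{aj}\le p-2,\qquad0\le s'_{aj}\le2k'-3.$$
At an index where $u_{aj}$ is least we get $0\le p-2+(p-1)u_{aj}$. So all $u_{aj}$ are non-negative. Some $s'_{aj}$ is divisible by $p$. For that index $u_{a,j+1}\equiv s_{aj}\pmod p$, so $u_{a,j+1}\ge2i$. At an index where $u_{aj}$ is greatest we now get
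$$2k'-3\ge2i+2i(p-1)=2ip.$$
Thus $k'\ge ip+2$. Comparing similitude characters gives $k'\equiv k+i(p+1)$ modulo $(p-1)/2$. Since
$$k+i(p+1)-\frac{p-1}2\le ip+1,$$
we conclude that $k'\ge k+i(p+1)$.
\end{proof}

\appendix
\section{Congruent crystalline representations}
\begin{lem}\label{wach}
Let $V$ and $V'$ be crystalline representations of $G_{\Q_p}$ over $\overline{\Q}_p$, with Hodge-Tate weights $r_1\le\cdots\le r_d$ and $r'_1\le\cdots\le r'_d$. Suppose that their semisimplified reductions are isomorphic. Then there are $f\ge1$ and integers $s_{ij},s'_{ij},u_{ij}$, for $1\le i\le d$ and $j\in\Z/f\Z$, such that
\begin{enumerate}
\item $r_1\le s_{ij}\le r_d$ and $r'_1\le s'_{ij}\le r'_d$;
\item for each $j$, the multisets $\{s_{ij}\}_i$ and $\{r_i\}_i$ agree modulo $p$, and so do $\{s'_{ij}\}_i$ and $\{r'_i\}_i$;
\item $s'_{ij}=s_{ij}+pu_{ij}-u_{i,j+1}$.
\end{enumerate}
If the semisimplified reduction is a sum of characters, one can take $f=1$.
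\end{lem}
\begin{proof}
After a common twist, all weights are non-negative. Let $\OO$ be a large coefficient ring with residue field $\F$. Put $\Gamma=\Z_p^\times$, $q=((1+\pi)^p-1)/\pi$ and $t=\log(1+\pi)$. Let $\mathbf N$ be the Wach module of a lattice in $V^\vee$. By \cite[Sections II and III]{Be} it has the following properties.
\begin{itemize}
\item It is a free $\OO[[\pi]]$-lattice in the $(\vp,\Gamma)$-module, and $\Gamma$ acts trivially on $\mathbf N/\pi\mathbf N$.
\item One has $q^{r_d}\mathbf N\subset\vp^*\mathbf N\subset q^{r_1}\mathbf N$.
\item Over the ring of analytic functions on the open unit disc, it contains the span of $D_{\rm cris}(V^\vee)$, with elementary divisors $(t/\pi)^{r_i}$.
\end{itemize}

Let $\gamma=1+p\in\Gamma$. By the last property, the completion of $\mathbf N[1/p]$ at $q$ is a $\gamma$-stable lattice in $D_{\rm cris}(V^\vee)\otimes\Q_p(\zeta_p)((t))$, in relative position $(t^{-r_i})_i$. Such a lattice is homogeneous in $t$, because $\gamma$ acts on the powers of $t$ by distinct scalars. So $\gamma$ has the eigenvalues $(1+p)^{-r_i}$ on $\mathbf N/q\mathbf N$.

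Let $\Delta\subset\Gamma$ be the torsion subgroup and put $v=\prod_{\tau\in\Delta}\tau(\pi)$. Then $\OO[[\pi]]^\Delta=\OO[[v]]$, the ideals $(v-p)$ and $(q)$ of $\OO[[\pi]]$ are equal, and $v\equiv-\pi^{p-1}$ modulo $(p,\pi^p)$. The module $\mathbf N$ has a $\Delta$-fixed basis, and $\gamma$ is trivial on $\mathbf N^\Delta/v\mathbf N^\Delta$. So $\sigma=v^{-1}(\gamma-1)$ acts on $\mathbf N^\Delta$, and it preserves $(v-p)\mathbf N^\Delta$. Its eigenvalues on the quotient are $((1+p)^{-r_i}-1)/p$. Therefore its eigenvalues on $(\mathbf N^\Delta\otimes\F)/v$ are the $-r_i$.

Choose $f$ so that the reduction is a successive extension of characters over the unramified extension of degree $f$. The $(\vp,\Gamma)$-module of this restriction is a product of $f$ copies of the original one, which $\vp$ permutes cyclically. So we obtain $f$ full $\Gamma$-stable flags of saturated submodules of $\mathbf N\otimes\F$, each mapped into the next by $\vp$. Let $e_{ij}$ be a $\Delta$-fixed generator of the $i$-th graded piece of the $j$-th flag. Define $s_{ij}$ by
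$$\vp(e_{ij})=(\text{unit})\cdot v^{s_{ij}}e_{i,j+1}.$$
The bounds on $\vp^*\mathbf N$ give (1).

In characteristic $p$ we have $\gamma(\pi)=\pi+\pi^p+\pi^{p+1}$. So, modulo $\pi^p$, the element $\gamma$ fixes all units and $\gamma(v)/v\equiv1+v$. Also $\gamma\vp(e_{ij})=\vp\gamma(e_{ij})$ equals $\vp(e_{ij})$ times an element of $1+\pi^p\F[[\pi]]$. It follows that $\sigma e_{i,j+1}\equiv-s_{ij}e_{i,j+1}\pmod v$. Comparing with the eigenvalues of $\sigma$ found above gives (2).

Make the same construction for $V'$, and number its graded pieces so that the corresponding rank one $(\vp,\Gamma)$-modules are isomorphic to those for $V$. The generators are $\Delta$-fixed, so $e'_{ij}=(\text{unit})\cdot v^{u_{ij}}e_{ij}$ for some integers $u_{ij}$. Applying $\vp$ gives (3).
\end{proof}

\end{document}
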